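\documentclass{amsart}
\usepackage{amsmath,amssymb,mathtools}
\usepackage[hidelinks]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ind}[1]{\mathbf{1}_{\{#1\}}}
\newcommand{\diff}{\mathop{}\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cR}{\mathcal{R}}

\newtheorem{proposition}{Proposition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{corollary}[proposition]{Corollary}
\numberwithin{proposition}{section}

\title[Oscillations of Two-Site Phosphorylation]{Sustained Oscillations of the Stochastic Two-Site Phosphorylation Network}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Under deterministic mass action kinetics, the sequential distributive two-site phosphorylation network has no Hopf bifurcation, and no periodic solution of its rate equations is known. We prove that under stochastic mass action kinetics this network oscillates.

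For explicit rate constants depending on the number $N$ of substrate molecules, the stationary process of the free substrate, divided by $N$, converges to a deterministic periodic orbit with a uniformly distributed phase. The amplitude can be any fraction of the total substrate below one. The number of kinase molecules may be proportional to $N$. The number of phosphatase molecules may be any fixed integer, or may grow like a small power of $N$. With the same constants, the free substrate of every solution of the rate equations ends up within $o(N)$ of a single point. The oscillation comes from a failure of the averaging principle on the boundary of the state space. The proofs use a coupling with a priority queueing network, martingale estimates and a comparison with an $M/M/\infty$ queue.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
A substrate with two ordered phosphorylation sites exists in three forms $S_1$, $S_2$, $S_3$, carrying zero, one and two phosphate groups. A kinase $A$ adds the groups and a phosphatase $B$ removes them in the reverse order. Each enzyme lets go of its substrate after every step. The resulting chemical reaction network (CRN), also called the \emph{dual futile cycle}, is
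\begin{equation}\label{CRN}
\begin{cases}
A{+}S_1\xrightleftharpoons[\alpha_1^-]{\alpha_1} AS_1\xrightarrow{\lambda_1} A{+}S_2\xrightleftharpoons[\alpha_2^-]{\alpha_2} AS_2\xrightarrow{\lambda_2}A{+}S_3,\\[2mm]
B{+}S_3\xrightleftharpoons[\beta_1^-]{\beta_1} BS_3\xrightarrow{\mu_1} B{+}S_2\xrightleftharpoons[\beta_2^-]{\beta_2} BS_2\xrightarrow{\mu_2}B{+}S_1.
\end{cases}
\end{equation}
We keep the notations of Laurence and Robert~\cite{LR}. The total numbers of molecules of substrate, kinase and phosphatase are conserved, and are denoted by $N$, $E$ and $F$.

\subsection{Switches and Clocks}
The network~\eqref{CRN} is a basic unit of MAP kinase cascades. It can act as a switch, see Markevich et al.~\cite{MHK} and Hell and Rendall~\cite{HR}. Whether it can also act as a clock, with no additional reaction, is a long-standing question; see the survey of Conradi and Shiu~\cite{CS}. Oscillations are known if the mechanism is changed, by making one enzyme processive~\cite{SK,CMS}, or by removing the groups in the order in which they were added~\cite{CM}.

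\subsection{Mathematical Models}
\subsubsection{Deterministic Models}
For the rate equations of~\eqref{CRN}, the results so far point to a negative answer. Wang and Sontag~\cite{WS} proved generic convergence to equilibrium in the Michaelis--Menten regime. Hopf bifurcations were excluded for several reduced networks in~\cite{CFM,FK}. Recently Vassena~\cite{Va} excluded them for~\eqref{CRN} itself, for all values of the twelve rate constants.

\subsubsection{Stochastic Models}
Bazzani et al.~\cite{Ba} studied bistability for a master equation of two-site phosphorylation. Laurence and Robert~\cite{LR} analyze the Markov process of~\eqref{CRN} when the rate constants are fixed and $E$ and $F$ are proportional to $N$. They prove averaging principles and identify stable regimes, and they leave open the relation between their model and oscillatory behavior.

In other systems, noise is known to produce rhythms of several kinds.
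\begin{itemize}
\item[---] Fluctuations around a stable focus give \emph{quasi-cycles}, whose relative amplitude vanishes when the system is large. See McKane et al.~\cite{MK}.
\item[---] External noise on an enzyme can make a futile cycle switch between two states at random times. See Samoilov et al.~\cite{SPA}.
\item[---] Rare barrier crossings in a slow--fast system can create a deterministic cycle that the mean-field equations do not have. See Freidlin~\cite{Fr}, Muratov et al.~\cite{MVE} and, for chemical kinetics, DeVille et al.~\cite{DMV}.
\end{itemize}
The last phenomenon is the closest to ours, but the mechanism below does not rely on rare events.

\subsection{Contributions}
We show that the stochastic network~\eqref{CRN} can act as a clock. Assume that $E/N\to e\in[0,1)$, fix $h\in(0,1-e)$, and let $p$ be the function of period $1$ such that
\begin{equation}\label{defp}
p(t)=4h\,t(1-t),\qquad 0\le t\le 1.
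\end{equation}
Let $X_i(t)$ be the number of free molecules of $S_i$. Under the conditions of Section~\ref{ScalSec}, the \emph{stationary} Markov process satisfies
\[
\lim_{N\to+\infty}\left(\frac{X_1(t)}{N},\frac{X_2(t)}{N},\frac{X_3(t)}{N}\right)=\bigl(p(t+\omega),\,1-e-p(t+\omega),\,0\bigr)
\]
in distribution, with $\omega$ uniform on $[0,1]$. This is Theorem~\ref{ThOsc}. The amplitude is of order $N$, and the period and shape are deterministic. The oscillation is not a transient, since the process is at equilibrium. To our knowledge, this is the first proof of sustained oscillations for~\eqref{CRN} in either mass action model.

Theorem~\ref{ThODE} shows that the rate equations miss this behavior. With the same constants and totals, the free substrate of every solution is eventually within $o(N)$ of the point $(0,N-E,0)$.

Our constants satisfy $\lambda_1E>\mu_2F$ and $\mu_1F>\lambda_2E$. These are the inequalities of the regime with few free enzymes found to be stable in~\cite{LR}. There is no contradiction, because the scalings differ. Our rate constants depend on $N$ and are widely separated, and $F=o(N^{1/4})$. We have not tried to optimize these separations. We do not treat $F$ of order $N$, and we do not decide whether the rate equations have periodic solutions for some other constants.

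\subsection{A Technical Overview}
Binding is fast and selective: the kinase prefers $S_1$ to $S_2$, and the phosphatase prefers $S_3$ to $S_2$. The cycle between $S_1$ and $S_2$ is much faster than the cycle between $S_2$ and $S_3$. An enzyme is therefore \emph{active} when it is in $AS_1$ or $BS_2$, and \emph{held} when it is in $AS_2$ or $BS_3$. There is an intermediate scale $K$, with $1\ll K\ll\sqrt N$.

\begin{enumerate}
\item[a)] {\sc Averaging in the interior}.\\
The mean number of active phosphatases is $\theta<1$, so that $S_1$ is produced in bursts. The silent periods between bursts last at least a time of order $1/K$. While $X_1>0$, only the mean production matters. Held kinases become active at rate $K$ and remain active. Starting with none, the scaled drift of $X_1$ at time $t$ is $4h-8ht$, which gives the arc~\eqref{defp}. Production and consumption balance when $K/2$ kinases are active.

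\item[b)] {\sc No averaging on the boundary}.\\
When $X_1=0$, active kinases are captured by $S_2$. This takes a time of order $K/N$, much shorter than a silent period. The kinases therefore respond to the minimum of the production rate, which is $0$, and not to its mean. All but $o(K)$ of them are captured, and a new arc begins. In the rate equations the capture stops at the balance level $K/2$, and there is no new arc.
\end{enumerate}
The usual multiscale limits~\cite{KK,LR} replace a fast process by its average, and so do not capture Step~b). The comparison with an $M/M/\infty$ queue used in this step is a standard tool, see~\cite{Ro,LR}.

\subsection{Organization of the Paper}
Section~\ref{ModelSec} defines the process, the scaling and a network with priorities. The oscillations are established in Section~\ref{OscSec}. Section~\ref{ODESec} deals with the rate equations. A coupling is constructed in the appendix.

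\section{Stochastic Model}\label{ModelSec}
\subsection{Notations and Definitions}
The index $N$ is usually omitted. All limits are for $N\to+\infty$, and $N$ is assumed to be large enough. An event holds \emph{with high probability} (w.h.p.) if its probability tends to $1$. A sequence of random variables is $O_P(r_N)$ if its ratio to $r_N$ is tight, and $o_P(r_N)$ if this ratio tends to $0$ in probability. When such a term depends on times in a bounded interval, the estimate is uniform in these times.

\subsection{The Markov Process}
The state is
\[
V=(X_1,X_2,X_3,U_A,A_1,A_2,U_B,B_1,B_2).
\]
The coordinates $U_A$ and $U_B$ count the free enzymes, and $A_1$, $A_2$, $B_1$, $B_2$ count the complexes $AS_1$, $AS_2$, $BS_3$, $BS_2$ respectively. They satisfy
\[
\begin{gathered}
X_1+X_2+X_3+A_1+A_2+B_1+B_2=N,\\
U_A+A_1+A_2=E,\qquad U_B+B_1+B_2=F.
\end{gathered}
\]
The four \emph{bindings} occur at rates $\alpha_1U_AX_1$, $\alpha_2U_AX_2$, $\beta_1U_BX_3$ and $\beta_2U_BX_2$. The eight other reactions are called \emph{break-ups}. They are the unbindings, at rates $\alpha_i^-A_i$ and $\beta_i^-B_i$, and the catalytic reactions, at rates $\lambda_iA_i$ and $\mu_iB_i$. The total rate of break-ups is at most
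\[
\Lambda=(\lambda_1+\lambda_2+\alpha_1^-+\alpha_2^-)E+(\mu_1+\mu_2+\beta_1^-+\beta_2^-)F.
\]
The constants $\alpha_i^-$, $\beta_i^-$ are non-negative and the others are positive. The state space is finite, and the state with $X_1=N$ can be reached from every state. Hence there is a unique invariant distribution $\pi_N$, and the law of $V(t)$ converges to it from any initial state.

We use the partial totals $Y_1=X_1+A_1$ and $Y_3=X_3+B_1$. Their only transitions are
\begin{equation}\label{Ytrans}
Y_1\to\begin{cases}Y_1+1,&\text{rate }\mu_2B_2,\\ Y_1-1,&\text{rate }\lambda_1A_1,\end{cases}
\qquad
Y_3\to\begin{cases}Y_3+1,&\text{rate }\lambda_2A_2,\\ Y_3-1,&\text{rate }\mu_1B_1.\end{cases}
\end{equation}
The process $Y_3$ is close to a queue with $F$ servers. The discrepancy is measured by
\[
D=\bigl(B_2-(F-Y_3)^+\bigr)^+=\min\bigl(B_2,(X_3-U_B)^+\bigr),
\]
which satisfies the identity
\begin{equation}\label{Deficit}
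\min(Y_3,F)-B_1=D+\min(X_3,U_B).
\end{equation}
Only two reactions can increase $D$, each by at most one: the catalysis of $AS_2$, and a binding $B+S_2$ when $X_3>0$. When $D>0$, a break-up of $BS_2$ decreases it by one. Since $B_2\ge D$, the generator $Q$ satisfies
\begin{equation}\label{QD}
QD\le \lambda_2E-\mu_2D+\beta_2U_BX_2\ind{X_3>0}.
\end{equation}

\subsection{Scaling Framework}\label{ScalSec}
Fix $e\in[0,1)$, $h\in(0,1-e)$ and $\theta\in(0,1)$. The following conditions, in which $K=K_N$ is an auxiliary sequence, are assumed in the rest of the paper.
\begin{enumerate}
\item[(A)] \emph{Sizes.} $E/N\to e$, $F\ge1$, and
\[
\log N+F^2=o(K),\qquad K=o(\sqrt N),\qquad FK=o(E).
\]
\item[(B)] \emph{Break-ups.} With $k_2=\lambda_2+\alpha_2^-$ and $\rho=\lambda_2E/\mu_1$,
\[
\lambda_1\sim\frac{8hN}{K},\quad \mu_2\sim\frac{4hN}{\theta},\quad k_2E\sim K,\quad \alpha_2^-=O(\lambda_2),\quad \theta_N:=F-\rho\to\theta.
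\]
\item[(C)] \emph{Bindings.} With $m=\min(\alpha_1,\alpha_2,\beta_1,\beta_2)$,
\[
\frac{\Lambda^2}{m}\to0,\qquad N\Lambda\left(\frac{\alpha_2}{\alpha_1}+\frac{\beta_2}{\beta_1}\right)\to0.
\]
\end{enumerate}
A sequence $K$ satisfying (A) exists as soon as $F^4=o(N)$ and $F^3+F\log N=o(E)$. Rate constants satisfying (B) and (C) can then always be chosen, and $\alpha_1^-$, $\beta_1^-$, $\beta_2^-$ are arbitrary. For example, take $E=\lfloor N/2\rfloor$, any $1\le F\le N^{1/7}$, and
\begin{gather*}
\lambda_1=2N^{2/3},\quad \mu_2=2N,\quad \lambda_2=\alpha_2^-=N^{-2/3},\quad \mu_1=\frac{2\lambda_2E}{2F-1},\\
\alpha_1^-=\beta_1^-=\beta_2^-=1,\quad \alpha_2=\beta_2=N^4,\quad \alpha_1=\beta_1=N^7.
\end{gather*}
This corresponds to $K=N^{1/3}$, $h=1/4$ and $e=\theta=1/2$.

Under these conditions $\lambda_2E$ and $\mu_1F$ are both of exact order $K$, and
\[
L:=\frac{\mu_2}{\lambda_1}\sim\frac{K}{2\theta}.
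\]

\subsection{A Network with Priorities}
\begin{definition}
A state is \emph{settled} if no binding is possible in it. A binding is \emph{irregular} if it is $A+S_2$ in a state with $X_1>0$, or $B+S_2$ in a state with $X_3>0$. It is \emph{regular} otherwise.

The \emph{priority process} $(W(t))$ lives on the settled states. Break-ups occur at their mass action rates. Each is followed instantaneously by regular bindings, chosen with probabilities proportional to their mass action rates, until the state is settled.
\end{definition}
A regular binding is possible in every unsettled state. At most two bindings follow a break-up, since each must involve one of the two molecules just released. We use the same letters for the coordinates of $V$ and $W$.

\begin{lemma}\label{LemW}
The priority process has the transitions~\eqref{Ytrans} and the following properties.
\begin{enumerate}
\item $B_1=\min(Y_3,F)-D$, and the drift of $D$ is at most $\lambda_2E-\mu_2D$.
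\item If $X_2>0$ then $B_2=F-B_1$. The set $\{B_1=F\}$ can only be left through a catalysis of $BS_3$.
\item If $Y_3\le K$ then $U_A=0$. From such a state, $A_1$ increases by one at a break-up of $AS_2$ if $X_1>0$. It decreases by one at a catalysis of $AS_1$ if $X_1=0$, and $X_1$ then remains $0$. It does not change otherwise.
\end{enumerate}
\end{lemma}
\begin{proof}
Bindings do not change $Y_1$ or $Y_3$, and regular bindings do not increase $D$. In a settled state, $X_3U_B=X_2U_B=0$. This gives~\eqref{Ytrans}, (1) and the first part of (2). An unbinding of $BS_3$ is immediately reversed, which gives the second part.

A settled state with $U_A>0$ has $X_1=X_2=0$, so that $N\le Y_3+E+F$. This is impossible if $Y_3\le K+1$. In the situation of (3), a released kinase therefore binds again at once, to $S_1$ if one is free and to $S_2$ otherwise. The assertion follows.
\end{proof}

\begin{proposition}\label{Coupling}
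Fix $T>0$ and let $\eps_N=\sqrt{\Lambda/m}$. The processes $V$ and $W$, started from the same settled state, can be coupled so that the following holds w.h.p., uniformly in this state. For every $t\le T$ there is $t'\in[t-\eps_N,t]$ with $\|V(t)-W(t')\|_\infty\le3$.
\end{proposition}
The proof is in the appendix.

\begin{definition}
A sequence of possibly random initial states is \emph{admissible} if they are settled w.h.p.\ and $Y_3(0)=O_P(\sqrt K)$.
\end{definition}

\section{The Oscillating Regime}\label{OscSec}
Let $\overline X(t)=(X_1(t),X_2(t),X_3(t))/N$ for the process $V$, and let
\[
\Phi(t)=(p(t),\,1-e-p(t),\,0),
\]
with $p$ defined by Relation~\eqref{defp}.

\begin{theorem}\label{ThOsc}
Assume Conditions (A), (B) and (C).
\begin{enumerate}
\item There is $t_0$, depending only on $h$ and $\theta$, such that for admissible initial states and any $T>t_0$,
\[
\inf_{u\in[0,1]}\ \sup_{t_0\le t\le T}\left\|\overline X(t)-\Phi(t+u)\right\|\longrightarrow0\quad\text{in probability.}
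\]
\item If $V(0)$ has distribution $\pi_N$, then $(\overline X(t))$ converges in distribution to $(\Phi(t+\omega))$, for the uniform convergence on compact sets, where $\omega$ is uniform on $[0,1]$.
\end{enumerate}
\end{theorem}

The proof occupies Sections~\ref{InvSec} to~\ref{EndSec}. We first show that $\pi_N$ is admissible. Sections~\ref{FluidSec} to~\ref{PeriodSec} then deal with the priority process, for which we set
\[
\xi(t)=\frac{Y_1(t)}{N},\qquad a(t)=\frac{A_1(t)}{K}.
\]

\subsection{The Invariant Distribution}\label{InvSec}
\begin{lemma}\label{LemInv}
Initial states with distribution $\pi_N$ are admissible.
\end{lemma}
\begin{proof}
Write $\pi$ for the expectation under $\pi_N$. At equilibrium each complex is formed and broken up at the same mean rate. Hence each of the four binding rates has mean at most $\Lambda$. The probability of an unsettled state is then at most $4\Lambda/m\to0$, and $\pi(U_BX_3)\le\Lambda/\beta_1$.

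Since $\pi(QD)=0$, Relation~\eqref{QD} gives
\[
\mu_2\pi(D)\le\lambda_2E+N\Lambda\beta_2/\beta_1=O(K).
\]
By Relation~\eqref{Deficit}, the variable $\Delta=\min(Y_3,F)-B_1$ satisfies $\pi(\Delta)\to0$.

The flows of $Y_3$ between the levels $y-1$ and $y$ balance, so that
\[
\pi\bigl(B_1\ind{Y_3=y}\bigr)\le\rho\,\pi_N(Y_3=y-1).
\]
Let $q_j=\pi_N(Y_3\ge j)$. Summing over $y\ge j\ge F$, we get $Fq_j\le\rho q_{j-1}+\pi(\Delta)$. By iteration,
\[
q_{F-1+n}\le\left(1-\frac{\theta_N}{F}\right)^n+\frac{\pi(\Delta)}{\theta_N}.
\]
For $n=\lceil\sqrt K\rceil$ the right-hand side tends to $0$, because $F=o(\sqrt K)$.
\end{proof}

\subsection{Averaging in the Interior}\label{FluidSec}
\begin{proposition}\label{Fluid}
For admissible initial states and $T>0$, the priority process satisfies
\begin{equation}\label{Aver}
\sup_{t\le T}Y_3(t)=O_P(\sqrt K),\qquad \int_0^t(F-B_1(r))\diff r=\theta t+o_P(1),\quad t\le T.
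\end{equation}
Moreover, for $0\le s\le t\le T$,
\begin{align}
\xi(t)-\xi(s)&\le 4h(t-s)-8h\int_s^ta(r)\diff r+o_P(1),\label{Fxi}\\
a(t)-a(s)&\le t-s+o_P(1).\label{Fa}
\end{align}
Relation~\eqref{Fxi} is an equality if $X_2>0$ on $[s,t]$, and Relation~\eqref{Fa} is an equality if $X_1>0$ on $[s,t]$.
\end{proposition}
\begin{proof}
\emph{The process $Y_3$.} By~\eqref{Ytrans},
\begin{equation}\label{EqY3}
Y_3(t)=Y_3(0)+\int_0^t(\lambda_2A_2-\mu_1B_1)\diff r+M_3(t),
\end{equation}
where $M_3$ is a martingale with $\langle M_3\rangle(T)=O(K)$. Doob's inequality gives $M_3=O_P(\sqrt K)$. By Lemma~\ref{LemW}(1) and Dynkin's formula,
\[
\mu_1\E\int_0^TD\diff r\le\frac{\mu_1}{\mu_2}(F+\lambda_2ET)=O(K^2/N).
\]
When $Y_3\ge F$, the drift in~\eqref{EqY3} is at most $\lambda_2E-\mu_1F+\mu_1D\le\mu_1D$. Applying this on each excursion of $Y_3$ in $[F,+\infty)$, we obtain
\[
\sup_{t\le T}Y_3(t)\le\max(Y_3(0),F)+2\sup_{t\le T}|M_3(t)|+\mu_1\int_0^TD\diff r=O_P(\sqrt K).
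\]
Thus w.h.p.\ $Y_3\le K$ and $A_2=E-A_1$ on $[0,T]$. Dividing~\eqref{EqY3} by $\mu_1$, which is of order $K/F$, we get
\begin{equation}\label{EqG}
\int_0^t(F-B_1)\diff r=\theta_Nt+\frac{\rho}{E}\int_0^tA_1\diff r+O_P\left(\frac{F}{\sqrt K}\right).
\end{equation}

\emph{The process $Y_1$.} Similarly,
\begin{equation}\label{EqY1}
Y_1(t)=Y_1(0)+\int_0^t(\mu_2B_2-\lambda_1A_1)\diff r+M_1(t).
\end{equation}
The mean number of jumps of $Y_1$ on $[0,T]$ is at most $N+2\mu_2FT=O(NF)$. Hence the martingale $M_1$ is $O_P(\sqrt{NF})=o_P(N)$.

Let $J=\int_0^TA_1\diff r$. Since $B_2\le F-B_1$, Relations~\eqref{EqG} and~\eqref{EqY1} give
\[
\lambda_1J\le O_P(N)+\frac{\mu_2F}{E}J.
\]
As $\mu_2F/E=o(\lambda_1)$, we have $J=O_P(K)$. Relation~\eqref{EqG} and $FK=o(E)$ now give~\eqref{Aver}. Relation~\eqref{Fxi} and its equality case follow from~\eqref{Aver}, \eqref{EqY1} and Lemma~\ref{LemW}(2).

\emph{The process $A_1$.} The number of break-ups of $AS_2$ up to time $t$ is
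\[
k_2Et-k_2\int_0^tA_1\diff r+O_P(\sqrt K)=Kt+o_P(K).
\]
Relation~\eqref{Fa} and its equality case follow from Lemma~\ref{LemW}(3).
\end{proof}

By~\eqref{Aver}, the states of $W$ at uniformly bounded stopping times are again admissible. With the strong Markov property, the results of this section can therefore be applied from such times.

\subsection{The Boundary}\label{WallSec}
Fix a constant $c$ with $1/2<c<\min(1,1/(2\theta))$, and define
\[
\cG=\{Y_1\le2L,\ B_1=F\},\qquad \cR=\{Y_1\le 2L,\ A_1\le K^2/\sqrt N\}.
\]
In $\cG$ there is little $S_1$ and none is being produced. In $\cR$, both $\xi$ and $a$ are $o(1)$. Let $\tau$ and $\nu$ be the hitting times of $\cG$ and $\cR$. The first lemma shows that a single silent period of the phosphatase is enough to capture the kinases.

\begin{lemma}\label{Capture}
Uniformly over initial states in $\cG$, we have $\nu=o_P(1)$, and w.h.p.\ $Y_1\le2L$ on $[0,\nu]$.
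\end{lemma}
\begin{proof}
Let $\gamma$ be the minimum of $\nu$ and of the time of the first catalysis of $BS_3$. Before $\gamma$ we have $B_2=0$ by Lemma~\ref{LemW}(2), so that $Y_1$ does not increase. Since the process is not in $\cR$, the variable $Y_1$ decreases at rate $\lambda_1A_1\ge\lambda_1K^2/\sqrt N$. It can do so at most $2L$ times. Hence
\[
\E(\gamma)\le\frac{2L\sqrt N}{\lambda_1K^2}=O\left(\frac1{\sqrt N}\right).
\]
The probability of a catalysis of $BS_3$ in $[0,\gamma]$ is at most $\mu_1F\,\E(\gamma)=O(K/\sqrt N)$, which tends to $0$.
\end{proof}

The second lemma shows that, before $\cG$ is reached, no partial capture can bring $A_1$ down to the balance level $K/2$.

\begin{lemma}\label{Barrier}
For admissible initial states with $Y_1(0)>2L$, and $T>0$, we have w.h.p.\ $Y_1\ge cK$ on $[0,\tau\wedge T]$. Consequently,
\begin{equation}\label{LowA}
a(t)\ge\min(a(0)+t,\,c)-o_P(1),\qquad t\le\tau\wedge T.
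\end{equation}
\end{lemma}
\begin{proof}
Stop the process at $\tau\wedge T$, or when $Y_3$ exceeds $K$. By~\eqref{Aver}, w.h.p.\ the latter does not happen first.

Choose $c'\in(c,1/(2\theta))$ and $q<1$ such that $c'K\le qL$ for large $N$. Put $n_0=\lceil cK\rceil$ and $n_1=\lfloor c'K\rfloor$. Suppose that $Y_1\le n_1$ before the process is stopped. Then $B_1<F$, because $\cG$ has not been reached. Also
\[
X_2\ge N-Y_1-Y_3-E-F>0,
\]
and so $B_2\ge1$. Therefore $Y_1$ increases at rate at least $\mu_2$, and decreases at rate at most $\lambda_1Y_1\le q\mu_2$. These are the rates of an $M/M/\infty$ queue below its mean.

It follows that $q^{Y_1}$ is a supermartingale during each excursion of $Y_1$ in $[0,n_1]$. Such an excursion starts at $n_1$, and so reaches $n_0$ with probability at most $q^{n_1-n_0}$. The mean number of excursions is at most the mean number of jumps of $Y_1$, which is $O(NF)$. Since $\log N=o(K)$, we have $NFq^{n_1-n_0}\to0$. This proves the first assertion.

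If $X_1>0$ on $[0,t]$, Relation~\eqref{LowA} follows from the equality case of~\eqref{Fa}. Otherwise $X_1=0$ at some time before $t$, and then $A_1=Y_1\ge cK$. By Lemma~\ref{LemW}(3), every later downward jump of $A_1$ also ends in a state with $A_1=Y_1\ge cK$. Hence $a(t)\ge c$.
\end{proof}

\begin{proposition}\label{Reset}
Consider admissible initial states.
\begin{enumerate}
\item There is a constant $T_1$, depending only on $h$ and $c$, such that $\nu\le T_1$ w.h.p.
\item Let $\delta>0$. If w.h.p.\ $Y_1(0)>2L$, $\xi(0)\le\delta$ and $a(0)\ge c$, then w.h.p.\ $\nu\le\delta/(h(2c-1))$ and $\xi\le2\delta$ on $[0,\nu]$.
\end{enumerate}
\end{proposition}
\begin{proof}
When $Y_1(0)>2L$, Relations~\eqref{Fxi} and~\eqref{LowA} give, for $t\le\tau\wedge T$,
\begin{equation}\label{Descent}
0\le\xi(t)\le\xi(0)+4ht-8h\int_0^t\min(a(0)+r,\,c)\diff r+o_P(1).
\end{equation}
Since $c>1/2$, there is $T_0$ such that $1+4hT_0-8h\int_0^{T_0}\min(r,c)\diff r<0$. Hence $\tau\le T_0$ w.h.p.

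For general admissible states, \eqref{Aver} and $\theta<1$ show that w.h.p.\ $B_1$ takes the value $F$ before time $1$. At the first such time, either the state is in $\cG$ or $Y_1>2L$. With Lemma~\ref{Capture}, this proves (1) for $T_1=T_0+2$.

In case (2), Relation~\eqref{Descent} gives $0\le\xi(t)\le\delta-4h(2c-1)t+o_P(1)$ up to time $\tau\wedge T$. This bounds both $\tau$ and $\xi$, and we conclude by Lemma~\ref{Capture} applied at time $\tau$.
\end{proof}

\subsection{One Period}\label{PeriodSec}
\begin{proposition}\label{Period}
Assume that the initial states are admissible and belong to $\cR$ w.h.p. If $\sigma=\inf\{t\ge1/2:W(t)\in\cR\}$, then
\[
\sigma=1+o_P(1)\quad\text{and}\quad\sup_{t\le\sigma}|\xi(t)-p(t)|=o_P(1).
\]
\end{proposition}
\begin{proof}
Fix $h'\in(h,1-e)$, and $\eps>0$ so small that $h+8h\eps<h'$ and $1-2\eps>c$. Let $\zeta$ be the first time at which $\xi\ge h'$. W.h.p.\ $X_2>0$ on $[0,\zeta\wedge1]$, so that~\eqref{Fxi} is an equality there.

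Both $\xi(0)$ and $a(0)$ are $o_P(1)$. Relation~\eqref{Fa} gives $a(t)\le t+o_P(1)$, and therefore
\[
\xi(t)\ge p(t)-o_P(1),\qquad t\le\zeta\wedge1.
\]
It follows that w.h.p.\ $X_1=N\xi-Ka$ is positive on $[\eps,\zeta\wedge(1-\eps)]$. The equality case of~\eqref{Fa} then gives $a(t)\ge t-\eps-o_P(1)$. By~\eqref{Fxi},
\[
\xi(t)\le p(t)+8h\eps+o_P(1),\qquad t\le\zeta\wedge(1-\eps).
\]
By the choice of $\eps$, we get $\zeta>1-\eps$ w.h.p. Both bounds on $\xi$ thus hold on $[0,1-\eps]$, and the lower one shows that $\sigma>1-\eps$ w.h.p.

At time $1-\eps$ we have w.h.p.\ $Y_1>2L$, $a\ge c$ and $\xi\le13h\eps$. By Proposition~\ref{Reset}(2), w.h.p.\ $\sigma\le1-\eps+13\eps/(2c-1)$, and $\xi\le26h\eps$ on $[1-\eps,\sigma]$. Since $p$ is continuous, $p(1)=0$ and $\eps$ is arbitrary, the proposition follows.
\end{proof}

\subsection{End of the Proof of Theorem~\ref{ThOsc}}\label{EndSec}
Start $W$ from admissible states. By Proposition~\ref{Reset}(1), it reaches $\cR$ at a time $\nu$ which is w.h.p.\ at most $T_1$. Applying Proposition~\ref{Period} at $\nu$, and then at finitely many successive returns to $\cR$, we get for every $T$
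\[
\sup_{t\le T}|\xi(\nu+t)-p(t)|=o_P(1).
\]
On $[\nu,\nu+T]$, Relation~\eqref{Fa} gives $A_1=O_P(K)$, so that $X_1/N=\xi+o_P(1)$. Moreover $X_3=O_P(\sqrt K)$, $U_A=0$ w.h.p.\ and $F=o(N)$. By conservation of the substrate,
\[
\frac{1}{N}(X_1,X_2,X_3)(\nu+t)=\Phi(t)+o_P(1),\qquad t\le T.
\]
The function $\Phi$ is uniformly continuous, so Proposition~\ref{Coupling} transfers this estimate to $V$. This proves Assertion~(1) with $t_0=T_1+1$.

Now let $V$ be stationary. By Lemma~\ref{LemInv}, Assertion~(1) applies, and by stationarity it holds with $[0,T]$ in place of $[t_0,T]$. The shifts of $\Phi$ form a compact set of continuous functions. Hence the sequence $(\overline X(t))$ is tight, and any limit point has the form $(\Phi(t+\omega))$ for a random variable $\omega$ on $\R/\mathbb Z$.

The minimal period of $\Phi$ is $1$, so $\omega$ is determined by the path. The limit is a stationary process, and the law of $\omega$ is therefore invariant under rotations. It is uniform, and the theorem is proved. \qed

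\medskip
In particular the invariant distribution does not concentrate, and correlations do not decay in the limit.

\begin{corollary}
For the stationary process, the law of $X_1(0)/N$ converges to the law with density $1/\bigl(2\sqrt{h(h-x)}\bigr)$ on $(0,h)$. For every $t\ge0$,
\[
\lim_{N\to+\infty}\frac{\operatorname{Cov}(X_1(0),X_1(t))}{N^2}=\frac{8h^2}{\pi^4}\sum_{n\ge1}\frac{\cos(2\pi nt)}{n^4}.
\]
\end{corollary}
\begin{proof}
The probability that $p(\omega)\ge x$ is $\sqrt{1-x/h}$. The second relation follows by bounded convergence from the Fourier series
\[
p(t)=\frac{2h}{3}-\frac{4h}{\pi^2}\sum_{n\ge1}\frac{\cos(2\pi nt)}{n^2}.\qedhere
\]
\end{proof}

\section{The Deterministic Model}\label{ODESec}
The rate equations of~\eqref{CRN} are the ordinary differential equations in which each reaction proceeds at the rate given in Section~\ref{ModelSec}. Their variables are written in lower case, for example
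\[
\dot a_2=\alpha_2u_Ax_2-k_2a_2,\qquad \dot y_1=\mu_2b_2-\lambda_1a_1,\qquad \dot y_3=\lambda_2a_2-\mu_1b_1.
\]

\begin{theorem}\label{ThODE}
Under Conditions (A), (B) and (C), there is a sequence $\eta_N\to0$ such that every non-negative solution of the rate equations with totals $N$, $E$, $F$ satisfies
\[
\limsup_{t\to+\infty}\bigl(x_1(t)+|x_2(t)-(N-E)|+x_3(t)\bigr)\le\eta_NN.
\]
\end{theorem}
\begin{proof}
The state space is compact, and limit sets consist of solutions defined on all of $\R$. It is enough to bound these solutions, and all estimates below are uniform over them. Fix $\eps\in(0,\theta/6)$.

Call a function $g\ge0$ \emph{negligible} if $\int_s^tg\le o(1)(1+t-s)$, uniformly in $s\le t$. We use the following comparison principle.
\begin{itemize}
\item[($*$)] Let $\psi$ be bounded and Lipschitz on $\R$, and let $g$ be negligible. If $\dot\psi\le-1+g$ almost everywhere on $\{\psi>b\}$, then $\psi\le b+o(1)$.
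\end{itemize}
Indeed, by boundedness each component of $\{\psi>b\}$ has a finite left endpoint, and we integrate from there.

Integrating the equation of each complex shows that the integral over $[s,t]$ of each binding rate is at most $\Lambda(1+t-s)$. By Condition (C), the following functions are therefore negligible:
\[
g_1=\alpha_2u_Ax_2\ind{x_1\ge1},\quad g_2=\beta_2u_Bx_2\ind{x_3\ge\eps},\quad g_3=\mu_2u_B\ind{x_2\ge1},\quad g_4=\mu_1u_Bx_3.
\]

\emph{The phosphatase.} Define $D$ as in Section~\ref{ModelSec}. Where $D>\eps$ we have $x_3>\eps$ and $b_2\ge D$, so that
\[
\frac{\diff}{\diff t}(D-\eps)^+\le g_2+\lambda_2E-\mu_2(D-\eps)^+.
\]
We integrate and use $D\le F$ and $\mu_1/\mu_2=O(K/N)$. Since $K^2=o(N)$, the function $\mu_1(D-\eps)^+$ is negligible. Relation~\eqref{Deficit} and the inequality $\min(x_3,u_B)\le\eps+x_3u_B/\eps$ give
\[
\dot y_3\le\mu_1\bigl(\rho+2\eps-\min(y_3,F)\bigr)+\mu_1(D-\eps)^++g_4/\eps.
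\]
Since $\mu_1\eps\to+\infty$, we can apply ($*$) with $b=\rho+3\eps<F$. We obtain
\begin{equation}\label{ODEy3}
F-b_1\ge F-y_3\ge\theta-4\eps.
\end{equation}
In particular $y_3\le F$ and $x_1+x_2\ge N-E-2F\ge1$. Then $\dot u_A\le\Lambda-mu_A$, and so $u_A\le1$.

\emph{The kinase.} Where $y_1<(\theta-5\eps)L$ we have $x_2\ge1$, and~\eqref{ODEy3} gives $\dot y_1\ge\mu_2\eps-g_3$. By ($*$) applied to $-y_1$, and since $\eps$ is arbitrary,
\[
y_1\ge(1/2-o(1))K.
\]
Let $z=E-a_2=a_1+u_A$. Where $x_1\ge1$,
\begin{equation}\label{ODEz}
\dot z\ge k_2(E-z)-g_1,
\end{equation}
and $k_2(E-z)\ge2K/3$ when $z\le K$. If $z<(1/2-\eps)K$, then $x_1\ge y_1-z\ge1$. Hence ($*$) gives $z\ge(1/2-\eps)K-1$ at all times.

\emph{The substrate.} Let $[s,t]$ be an interval on which $x_1\ge1$. We integrate~\eqref{ODEz} from $s$, or from the last time at which $z\ge K$, to get
\begin{equation}\label{ODEramp}
\frac{z(s+r)}{K}\ge\frac12-2\eps+\frac12\min(r,1),\qquad 0\le r\le t-s.
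\end{equation}
Since $x_1=y_1-z+u_A$, Relation~\eqref{ODEz} also gives
\[
x_1(t)-x_1(s)\le y_1(t)-y_1(s)+1+\int_s^tg_1.
\]
To bound the increment of $y_1$, we use $a_1\ge z-1$, $0\le y_3\le F$ and
\[
b_2\le F-b_1=\theta_N+\frac{\rho z}{E}+\frac{\dot y_3}{\mu_1}.
\]
As $F/\mu_1=O(F^2/K)=o(1)$ and $\mu_2\rho/E=o(\lambda_1)$, this yields
\[
\frac{x_1(t)-x_1(s)}{N}\le4h(t-s)-(8h-o(1))\int_s^t\frac zK\diff r+o(1)(1+t-s).
\]
With~\eqref{ODEramp}, we finally obtain
\[
\frac{x_1(t)-x_1(s)}{N}\le\int_0^{t-s}\bigl(17h\eps-4h\min(r,1)\bigr)\diff r+o(1).
\]
This integral is at most $37\eps^2$, and it tends to $-\infty$ as $t-s\to+\infty$. Each component of $\{x_1>1\}$ therefore has a finite left endpoint, and $x_1\le(37\eps^2+o(1))N$.

Since $\eps$ is arbitrary, $x_1=o(N)$. The bounds $x_3\le F$ and $u_A\le1$ and the conservation relations complete the proof.
\end{proof}

\appendix
\section{Proof of Proposition~\ref{Coupling}}
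In a settled state, $V$ and $W$ have the same break-ups, with the same rates. Each break-up of $V$ from a settled state opens an \emph{episode}, possibly of length zero, which lasts until $V$ is settled again. An episode is \emph{faulty} if it contains a further break-up or an irregular binding.

In an unsettled state, some regular binding has rate at least $m$, while the break-ups have total rate at most $\Lambda$. When $X_1>0$, the rate of $A+S_2$ is at most $N\alpha_2/\alpha_1$ times the rate of the regular binding $A+S_1$. The analogous bound holds for $B$. The next reaction is therefore a regular binding, except with probability at most
\[
\delta_N=\frac{\Lambda}{m}+N\left(\frac{\alpha_2}{\alpha_1}+\frac{\beta_2}{\beta_1}\right).
\]
Given that it is a regular binding, it is chosen with the same probabilities as for $W$. The mean holding time in the state is at most $1/m$.

We can thus construct the two processes, reaction by reaction, so that until the first fault $W$ is the process $V$ with its episodes removed from the time axis. After a fault they evolve independently.

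An episode ends or becomes faulty within two reactions. The mean number of break-ups of $W$ on $[0,T]$ is at most $\Lambda T$. The probability of a fault in the corresponding episodes is thus at most $2\Lambda T\delta_N$, which tends to $0$ by Condition (C). Their total duration, up to the first fault, has mean at most $2\Lambda T/m$. By Markov's inequality it is w.h.p.\ less than $\eps_N=\sqrt{\Lambda/m}$.

On these events, let $t'$ be the time spent by $V$ in settled states up to time $t\le T$. Then $t-\eps_N\le t'\le t$, and $V(t)$ differs from $W(t')$ by at most two bindings. The proposition is proved. \qed

\end{document}
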